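# Non-integrability and topological entropy of the constrained 2-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two point masses are joined by a Hooke spring. One slides on an ellipse and the other on a straight line. For all masses, all ellipses and every position of the line, we prove that the system has a transverse homoclinic orbit and no non-constant meromorphic first integral on each sufficiently high real energy level. We also determine the order of growth of the topological entropy: it lies between two constant multiples of $\log E$. The non-integrability and the lower bound remain true when the ellipse is replaced by any closed regular analytic curve.

**Key words:** constrained 2-body problem; non-integrability; topological entropy; symbolic dynamics; separatrix crossing; variational equations.

## 1. Introduction

Most Hamiltonian systems with two degrees of freedom are expected to be non-integrable, but proving this for a given model and all its parameters is difficult. The Morales–Ramis theory [8] needs an explicit particular solution, and it concerns complex first integrals rather than real motion. Melnikov's method detects real chaos, but needs a small perturbation of an integrable system, see e.g. [5]. Neither says how much chaos is present. This is measured by the topological entropy.

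Szumiński and Stachowiak [13] considered two elastically coupled masses moving on an ellipse and on a line. They stated that the system is not meromorphically integrable if the masses are different and the line contains an axis of the ellipse. For the Galois-theoretic proof they referred to work in progress. A result with the same two restrictions is stated for gravitational interaction in [12]. For a displaced line, [13] gives numerical evidence of chaos, and we know of no proof. We also know of no earlier result on the real dynamics of this model at high energy.

The aim of this paper is to remove both restrictions, to replace complex non-integrability by non-integrability on each high real energy level, and to find the order of growth of the entropy. First we construct solutions with prescribed numbers of revolutions, which gives the non-integrability and a lower bound for the entropy. Next we analyse the variational equations along an arbitrary solution. Finally we derive an upper bound of the same order.

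At high energy the first mass behaves like a pendulum in a strong field that slowly changes sign. Chaotic solutions of slowly varying or strongly forced systems have been constructed variationally [1] and by the Conley index [3]. We use Ważewski's shooting principle, in the spirit of [4]. Estimating a separatrix crossing one passage at a time is a standard device of Neishtadt's theory [10]. The upper bound adapts Yomdin's reparametrisation of analytic curves [14], together with Shilnikov's idea of treating a passage near a saddle as a boundary value problem.

## 2. Description of the system and its dynamics

The mass $m_1$ is at $(a\cos\varphi,b\sin\varphi)$, the mass $m_2$ is at $(x,d)$, and the spring constant is $k$. The Hamiltonian is

$$
H=\frac{p_\varphi^2}{2m_1(b^2\cos^2\varphi+a^2\sin^2\varphi)}+\frac{p_x^2}{2m_2}+\frac k2\left[(x-a\cos\varphi)^2+(d-b\sin\varphi)^2\right].\tag{2.1}
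$$

Put $\omega_0=\sqrt{k/m_2}$. For large $E$ the level $\Sigma_E=\{H=E\}$ is a compact connected analytic 3-manifold without equilibria. Let $h(E)$ be the topological entropy of the flow on it. A function on $\Sigma_E$ is called *meromorphic* if it is locally a quotient of real-analytic functions, which may take complex values.

**Theorem 2.1.** *Let $m_1,m_2,k>0$, $ab\neq0$ and $d\in\mathbb R$. There are constants $E_0$ and $C$ such that the following hold for every $E\ge E_0$.*

1. *The flow on $\Sigma_E$ has a hyperbolic periodic orbit with a transverse homoclinic orbit. Every meromorphic first integral on $\Sigma_E$ is constant.*
2. *The entropy satisfies*
$$
\frac{\omega_0}{4\pi}\log E-C\le h(E)\le C\log E .
$$

*In particular, there is no real-analytic or meromorphic first integral independent of $H$.*

The hypothesis $ab\ne0$ cannot be dropped. For $a=0$ the variables separate, and for $b=0$ the equations are linear in $(a\cos\varphi,x)$. The theorem stated in [13] is the last assertion in the case $d=0$, $m_1\neq m_2$.

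We prove a more general statement. Take the line as the $x$-axis, and let $m_1$ move on a closed regular real-analytic plane curve $(X(s),Y(s))$. Here $s\in\mathbb R/\ell\mathbb Z$ is the arc length multiplied by $\sqrt{m_1/m_2}$. The function $X$ is not constant. Measuring time in units of $\omega_0^{-1}$ and dividing the energy by $k$, we obtain

$$
H=\tfrac12\left(p^2+y^2+x^2\right)-xX(s)+U(s),\qquad U=\tfrac12\left(X^2+Y^2\right)\ge0,
$$

where $p=\dot s$ and $y=\dot x$. The equations of motion are

$$
\ddot s=xX_s-U_s,\qquad \ddot x=X-x. \tag{2.2}
$$

**Theorem 2.2.** *For every such curve, assertion 1 and the lower bound in assertion 2 of Theorem 2.1 hold. If $X$ has exactly two critical points and both are non-degenerate, the upper bound holds too.*

The last condition is satisfied by every ellipse, and by every analytic oval of positive curvature. Thus Theorem 2.1 is a special case.

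From now on we use the rescaled units, regard $s$ as a real variable, and assume that $E$ is large. The letters $c,C$ denote positive constants independent of $E$ and of the solution. We write $f\asymp g$ for $cg\le f\le Cg$.

Let $s_-<s_+<s_-+\ell$ be points where $X$ attains its minimum $X_-$ and its maximum $X_+$, and put $\Delta=X_+-X_-$. The form of (2.2) is preserved by the substitutions

$$
t\to-t,\qquad s\to-s,\qquad (x,X)\to(-x,-X).\tag{2.3}
$$

For every constant $\lambda$ we have the identity

$$
\dot G_\lambda=\dot x\,(\lambda-X),\qquad\text{where}\quad G_\lambda=\tfrac12\dot s^2+x(\lambda-X)+U. \tag{2.4}
$$

The resulting monotonicity is the basis of both entropy bounds.

## 3. Non-integrability – symbolic dynamics

Put $A=\sqrt{2E}$, $x=R\cos\theta$ and $y=-R\sin\theta$. Then

$$
\dot R=-X\sin\theta,\qquad \dot\theta=1-\frac{X\cos\theta}{R}.\tag{3.1}
$$

On $\Sigma_E$ we always have $R\le A+C$. Whenever $|p|\le\ell$, we also have $R\ge A-C$.

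Let $\varepsilon=A^{-3/4}$, and let $u$ minimise $X(s)-\varepsilon s$ on $[s_-,s_+]$. For large $A$ it is an interior point, so

$$
X_s(u)=\varepsilon,\qquad X(u)\le X_-+\varepsilon\ell,\qquad X(s)-X(u)\ge\varepsilon(s-u)\quad\text{on }[u,s_+].\tag{3.2}
$$

The mirror construction gives $\tilde u\in(s_+-\ell,s_-)$ with $X_s(\tilde u)=-\varepsilon$. Put $B_0=[\tilde u,u]$. The same construction applied to $-X$ gives an interval $B_1\subset(s_-,s_-+\ell)$ around $s_+$. Both intervals are shorter than $\ell$.

For a sequence of integers $(n_j)_{j\ge0}$ define the *windows* $W_j$ and the *boxes* $I_j$ by

$$
W_j=\left[j\pi-\tfrac\pi4,\;j\pi+\tfrac\pi4\right],\qquad I_j=B_{j\bmod 2}+n_j\ell .
$$

Suppose that $\theta\in W_j$, $R\ge A/2$, and $s$ is an endpoint of $I_j$. Then $|xX_s|\ge cA^{1/4}$, and so **$\ddot s$ points strictly out of $I_j$**.

**Theorem 3.1.** *There is $c>0$ with the following property. Let $N=\lfloor cE^{1/4}\rfloor$ and $|n_{j+1}-n_j|\le N$ for all $j$. Then some solution on $\Sigma_E$, starting at $\theta=-\pi/4$, satisfies $R\ge A-C$ for all $t\ge0$ and*

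$$
s\in I_j\quad\text{whenever}\quad\theta\in W_j. \tag{3.3}
$$

The proof rests on the following lemma.

**Lemma 3.2.** *Suppose that, at an end of $W_j$, we have $R\ge 3A/4$ and $s$ is an endpoint of $I_j$. Follow the solution, forwards or backwards in time, from there to the nearest end of the adjacent window. If its initial velocity in this direction of time does not point into $I_j$, then it arrives at least $c\sqrt A$ beyond that endpoint of $I_j$.*

*Proof.* By (2.3) we may assume that initially $\theta=\pi/4$, $s=u$ and $\dot s\ge0$. Until $\theta=3\pi/4$ we have $\dot x\le-cA$.

*Step 1: the solution reaches $s_+$.* Since $\ddot s>0$, it moves to the right. As long as $s\in[u,s_+]$ and $\theta\le\pi/3$, we have $x\ge cA$, and $G_{X(u)}$ is non-decreasing. By (3.2),

$$
\tfrac12\dot s^2\ge x\,\big(X(s)-X(u)\big)-\big(U(s)-U(u)\big)\ge cA^{1/4}(s-u).
$$

Hence $s$ increases to $s_+$ in time $O(A^{-1/8})$.

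*Step 2: it makes many revolutions.* The function $G=G_{X_-}$ is non-decreasing. By (3.2), initially $G\ge-CA^{1/4}$. While $G\le A$ and $\dot s>0$, we have $\dot s\le C\sqrt A$, and therefore

$$
\frac{dG}{ds}\ge c\sqrt A\,(X-X_-).
$$

For $s\ge s_+$ we have $s-u\ge c$ and $\int_u^s(X-X_-)\,ds\ge c(s-u)$. So, as long as $\dot s>0$,

$$
G\ge\min\{A,\;c\sqrt A\,(s-u)\}\qquad\text{for } s\ge s_+ .
$$

While $x\ge0$, this gives $\frac12\dot s^2\ge G-\max U\ge G/2$. Thus $\dot s$ does not vanish up to $\theta=\pi/2$, and

$$
\dot s\ge c\min\{A^{1/2},\;A^{1/4}(s-u)^{1/2}\}
$$

during a time longer than $1/2$. It follows that $s-u\ge c\sqrt A$ at $\theta=\pi/2$.

*Step 3: it does not come back.* For $\pi/2\le\theta\le3\pi/4$ we have $x\le0$, and $G_{X_+}$ is non-increasing. Suppose that $\dot s$ vanishes at some moment. From then on $G_{X_+}\le\max U$, and so $|\dot s|\le C\sqrt A$. A further displacement by $\ell$ lowers $G_{X_+}$ by at least $c\sqrt A$ and makes it negative. But $G_{X_+}\ge0$ whenever $s\equiv s_+ \pmod \ell$. Hence $s$ can retreat by at most $2\ell$. ∎

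*Proof of Theorem 3.1.* Choose the constant in $N$ so that the distance in Lemma 3.2 exceeds $(N+3)\ell$. Consider the segment of initial conditions on $\Sigma_E$ with $\theta=-\pi/4$, $p=0$ and $s\in I_0$.

A window lasts longer than unit time. So a solution that obeys (3.3) throughout $W_j$ has $|p|\le\ell$ at some moment of $W_j$. By (3.1), $R\ge A-C$ until slightly after the end of $W_{j+1}$, with $C$ independent of $j$. We can therefore use $\theta$ as time up to, and slightly beyond, the first violation of (3.3).

If a solution violates (3.3), let $\theta^*$ be the infimum of the angles at which it does. Near $\theta^*$ the violations lie either all above the box or all below it. We say accordingly that the solution *fails above* or *fails below*.

We claim that a solution which fails above does not touch the lower endpoint of $I_i$ at any $\theta\in W_i$ with $\theta\le\theta^*$. Such a contact would occur strictly before $\theta^*$, and there are four cases.

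- In the interior of $W_i$, it would be a local minimum of $s$. This contradicts $\ddot s<0$.
- At the initial moment, $\dot s=0$ and $\ddot s<0$. The solution would fail below at once.
- At the right end of $W_i$, we have $\dot s\le0$. By Lemma 3.2 the solution would fail below at the beginning of $W_{i+1}$.
- At the left end of $W_i$, $i\ge1$, we have $\dot s\ge0$. By Lemma 3.2 in reversed time, $s$ would have been below $I_{i-1}$ at the end of $W_{i-1}$.

This proves the claim. Failing above is thus guaranteed by strict inequalities on a compact set of angles, so it is an open condition on the initial point. The same holds for failing below. These two open sets are disjoint, and each contains one endpoint of the segment. They cannot cover it, so some solution never fails. ∎

**The lower bound.** Fix $n_0=0$. Two solutions from Theorem 3.1 that remain sufficiently close on $\Sigma_E$ have close lifts of $s$ and $\theta$, and hence the same integers $n_j$. The required closeness depends only on $E$. The choices of $n_1,\dots,n_j$ therefore give $(2N+1)^j$ solutions that are separated within time $(j+1)(\pi+C/A)$. Consequently

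$$
h(E)\ge\frac{\log(2N+1)}{\pi+C/A}\ge\frac1{4\pi}\log E-C .
$$

Returning to the original time multiplies the entropy by $\omega_0$.

**Absence of first integrals.** We use Katok's theorem [6] in its version for flows, see [7]: a smooth flow without equilibria on a closed 3-manifold that has positive topological entropy has a hyperbolic periodic orbit with a transverse homoclinic orbit. Hence $\Sigma_E$ contains a suspended horseshoe $\mathcal K$ with a dense orbit. The rest of the argument is classical [9].

Each point of $\mathcal K$ is approached by points of $\mathcal K$ in three independent directions: stable, unstable, and along the flow. So if an analytic function vanishes on a non-empty relatively open part of $\mathcal K$, its differential vanishes there too. By induction all its derivatives vanish there, and the function is zero nearby.

Let $F$ be a meromorphic first integral on $\Sigma_E$. Applying this observation to a local denominator, we find an open set $O$ that meets $\mathcal K$ and on which $F$ is analytic. The dense orbit shows that $F$ is constant on $\mathcal K\cap O$. Hence $F$ is constant on an open set, and so on the connected manifold $\Sigma_E$.

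Finally, a meromorphic first integral on the phase space is constant on each high level on which it is defined. Thus $dF\wedge dH$ vanishes on an open set, and therefore identically. This proves assertion 1 and the last assertion of Theorem 2.1.

## 4. Stability analysis – variational equations

In Sections 4 and 5 the points $s_\pm$ are the only critical points of $X$ modulo $\ell$, and $\kappa_\pm=|X_{ss}(s_\pm)|>0$. The variations $\xi$ of $s$ and $\eta$ of $x$ satisfy

$$
\ddot\xi=(xX_{ss}-U_{ss})\,\xi+X_s\eta,\qquad\ddot\eta=-\eta+X_s\xi. \tag{4.1}
$$

Let $\Psi(t,t')$ be the fundamental matrix of (4.1). A direct estimate allows it to grow like $\exp(CE^{1/4})$ in unit time. We show that faster than polynomial growth can occur only during a bounded number of visits to an unstable position of the first mass.

Fix a small $\delta>0$ and a number $x_*>0$; constants may depend on both. For a given solution, a time interval $J$ is called

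- *$K$-tame* if $\|\Psi(t,t')\|\le E^K$ for all $t,t'\in J$;
- a *saddle interval* if, throughout $J$, either $x\ge x_*$ and $|s-s_-|\le\delta$, or $x\le-x_*$ and $|s-s_+|\le\delta$, with distances taken modulo $\ell$.

We say *tame* when $K$ is independent of $E$ and of the solution.

**Proposition 4.1.** *There are constants $K$ and $n_*$ such that, for every solution on $\Sigma_E$, the interval $[0,1]$ can be divided into at most $n_*$ intervals, each of which is $K$-tame or a saddle interval.*

The proof occupies the rest of this section.

### 4.1. Short intervals and the fast time

Let $\nu^2=1+\max_J|x|$. The norm $(\nu^2\xi^2+\dot\xi^2+\eta^2+\dot\eta^2)^{1/2}$ changes at an exponential rate of at most $C\nu$. Hence

$$
J\ \text{is tame if}\quad \nu|J|\le C\log E. \tag{4.2}
$$

In this section $(R,\theta_0)$ denote the polar coordinates of $(x,y)$ at $t=0$. On $[0,1]$,

$$
x=R\cos(t+\theta_0)+O(1),\qquad\dot x=-R\sin(t+\theta_0)+O(1).
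$$

If $R$ is bounded by a constant, (4.2) applies to $[0,1]$. So we may take $R$ as large as we need. Put $\Lambda=\log R\le C\log E$.

Remove the intervals on which

$$
|\cos(t+\theta_0)|\le R^{-1/3}\Lambda^{2/3}\qquad\text{or}\qquad|\sin(t+\theta_0)|\le R^{-1/2}\Lambda .
$$

They satisfy $\nu|J|\le C\Lambda$, so they are tame. At most three intervals remain. On each of them $x$ and $\dot x$ have constant signs, and by (2.3) we may assume that

$$
x\ge\tfrac12(R\Lambda)^{2/3},\qquad|\dot x|\ge\tfrac12R^{1/2}\Lambda .
$$

Introduce the fast time by $d\tau=\sqrt x\,dt$, denote $d/d\tau$ by a prime, and put $v=s'$. Then

$$
v'+\gamma v=X_s-\frac{U_s}{x},\qquad\gamma=\frac{\dot x}{2x^{3/2}}=\frac{x'}{2x}.\tag{4.3}
$$

We have $\gamma'=\ddot x/(2x^2)-3\gamma^2$ and $-\ddot x\asymp x$. Thus $\gamma$ is monotone, and $c/R\le|\gamma|\le C/\Lambda$. For $\mu=|\gamma'/\gamma|$ it follows that

$$
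\mu\asymp|\gamma|+\frac1{x|\gamma|},\qquad cx^{-1/2}\le\mu\le\frac C\Lambda,\qquad\int\mu\,d\tau\le C\Lambda. \tag{4.4}
$$

Now let $G=G_{X_+}$ and

$$
r^2=\frac Gx=\frac12v^2+X_+-X+\frac Ux .
$$

By (2.4), $G$ is monotone. So is $r$, because

$$
(r^2)'=-\gamma\left(v^2+\frac{2U}x\right).\tag{4.5}
$$

In particular $|r'|\le|\gamma|r$.

### 4.2. A criterion for polynomial growth

Put $Z_0=(v,v')$ and $\rho=|Z_0|$.

**Lemma 4.2.** *A subinterval is tame if on it*

$$
cx^{-1/2}\le\rho\le Cr,\qquad r|X_s|\le C\rho,\qquad\int|\gamma|\,\frac{r^2}{\rho^2}\,d\tau\le C\Lambda. \tag{4.6}
$$

*Proof.* Let $Z=(\xi,\xi')$. From (4.1) and the derivative of (4.3),

$$
Z'=MZ+(0,f),\qquad Z_0'=MZ_0+(0,f_0),\qquad M=\begin{pmatrix}0&1\\X_{ss}-U_{ss}/x&-\gamma\end{pmatrix},
$$

where

$$
f=\frac{X_s\eta}x,\qquad f_0=-\gamma'v+\frac{2\gamma U_s}x .
$$

The matrix $M$ is bounded. Since $\mu\rho\ge c/x$, we have $|f_0|\le C|\gamma|\mu\rho$. Thus $Z_0$ is an approximate solution of the variational equation, and we use it as the first vector of a moving frame.

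Write $Z=\alpha Z_0+\beta\mathbf n$ with $\mathbf n=(-v',v)/\rho^2$. Then $\beta=v\xi'-v'\xi$, and

$$
\beta'=-\gamma\beta+vf-\xi f_0,\qquad|\xi|\le|\alpha|\rho+|\beta|/\rho .
$$

Substitute the decomposition into the equation for $Z$ and take the scalar product with $Z_0$. Using $\langle\mathbf n,Z_0\rangle=0$, we get

$$
\rho^2\alpha'=\beta\,\big(\langle M\mathbf n,Z_0\rangle+\langle\mathbf n,Z_0'\rangle\big)+v'(f-\alpha f_0).
$$

The coefficient of $\beta$ is bounded, so

$$
|\alpha'|\le C|\beta|/\rho^2+|f|/\rho+C|\gamma|\mu|\alpha| .
$$

Introduce

$$
\hat\alpha=r\alpha,\qquad\hat\beta=\frac\beta{r\gamma},\qquad e=(\eta^2+\dot\eta^2)^{1/2}.
$$

We have $|e'|\le x^{-1/2}|X_s\xi|$ and $|r'|\le|\gamma|r$. With the pointwise bounds in (4.6), the inequalities above give

$$
\begin{aligned}
|\hat\alpha'|&\le C\left(\mu|\hat\alpha|+|\gamma|\frac{r^2}{\rho^2}|\hat\beta|+\frac ex\right),\\
|\hat\beta'|&\le C\left(\mu|\hat\alpha|+\mu|\hat\beta|+\frac e{x|\gamma|}\right),\\
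|e'|&\le Cx^{-1/2}\left(|\hat\alpha|+|\hat\beta|\right).
\end{aligned}
$$

By (4.4), the norm $|\hat\alpha|+|\hat\beta|+e$ changes at an exponential rate of at most $C(\mu+|\gamma|r^2/\rho^2)$. The integral of this rate is at most $C\Lambda$. The quantities $r,\rho,|\gamma|,x$ and their reciprocals are bounded by powers of $E$. So this norm is equivalent to the Euclidean one up to a factor $E^C$. ∎

### 4.3. The three regimes of motion

Let $L=1+2\max U$ and $D=|r^2-\Delta|$. The quantity $D$ measures the distance in energy from the separatrix. Choose $D_*>0$ so that $X-X_-\ge4D_*$ whenever $s$ is at least $\delta$ away from $s_-$ modulo $\ell$.

Cut the interval where $G=L$ and where $r^2-\Delta$ equals $-D_*$, $0$ or $D_*$. By monotonicity this gives at most five pieces. Each belongs to one of the following cases.

**Case A: $G\le L$.** Here $X_+-X\le L/x$. So $s$ is within $Cx^{-1/2}$ of $s_+$ modulo $\ell$, and

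$$
X_{ss}-U_{ss}/x=-\kappa_++O(x^{-1/2}).
$$

The norm $(\kappa_+\xi^2+\xi'^2)^{1/2}+e$ changes at an exponential rate of at most $C(|\gamma|+x^{-1/2})\le C\mu$. The piece is tame by (4.4).

**Case B: $G\ge L$ and $D\ge D_*$.** Put $r_0^2=\frac12v^2+X_+-X$. Then

$$
r\ge x^{-1/2},\qquad r_0\asymp r,\qquad|r_0^2-\Delta|\ge D_*/2 .
$$

On the subset of the $(s,v)$-cylinder defined by the last inequality, $(v^2+X_s^2)^{1/2}\asymp r_0$. Indeed, this holds near $(s_+,0)$ by non-degeneracy, it holds for large $|v|$, and elsewhere on this subset both sides are positive. By (4.3), $v'-X_s=o(r)$ as $R\to\infty$. Hence $\rho\asymp r$, and Lemma 4.2 applies.

**Case C: $D\le D_*$.** Here $r\asymp1$ and $D$ is monotone. Reversing time if necessary, we assume that $D$ is non-decreasing. By (4.5), $D'\ge|\gamma|v^2$.

Call the maximal subintervals on which $|s-s_-|\le\delta$ modulo $\ell$ *passages*, and the complementary subintervals *excursions*. Passages are saddle intervals. During an excursion,

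$$
\tfrac12v^2=(r^2-\Delta)+(X-X_-)-U/x\ge2D_* .
$$

So $|v|\asymp1$, and the excursion has bounded duration in $\tau$. Each excursion is therefore tame by (4.2). A *complete* excursion, one lying between two passages, carries $s$ through the distance $\ell-2\delta$.

Let $\tau_1<\tau_2<\dots$ be the ends of the complete excursions. The part of the piece before $\tau_1$, or the whole piece if there is no complete excursion, consists of at most three passages and excursions. It remains to prove that the part after $\tau_1$ is tame.

Put $D_n=D(\tau_n)$ and $D_0=0$. By (4.4), $\gamma$ changes by a bounded factor during an excursion. Hence

$$
D_n-D_{n-1}\ge c|\gamma(\tau_n)|\ge c/R. \tag{4.7}
$$

Consider the passage that begins at $\tau_n$. Let $q$ be the displacement of $s$ from the nearby copy of $s_-$, and put $w^2=q^2+v^2$. Fix a constant $K'$, and first restrict to $\tau-\tau_n\le K'\Lambda$. By (4.4), on this range $\gamma$ changes by a factor of at most $e^{CK'}$, and

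$$
\frac1x\le\frac{C|\gamma|}\Lambda\le\frac{Ce^{CK'}}{\Lambda}\,D_n .
$$

Also $D_n\le D\le Cw^2+C/x$. For large $R$ we obtain $w^2\ge cD_n\ge1/x$. Then (4.3) gives $\rho\asymp w$. For $\chi=qv$ it also gives

$$
\chi'=v^2+qX_s-\gamma qv-\frac{qU_s}x\ge cw^2,\qquad w^2\ge c\,(|\chi|+D_n), \tag{4.8}
$$

because $qX_s\ge cq^2$ for small $\delta$. The constants in (4.8) do not depend on $K'$.

Since $\chi$ is bounded, (4.8) can hold only for a time $C\log(C/D_n)\le C_1\Lambda$. Choosing $K'>C_1$, we see that the restriction on $\tau$ covers the whole passage. Moreover,

$$
\int_{\text{passage}}\frac{d\tau}{\rho^2}\le C\int_{-\infty}^{\infty}\frac{d\chi}{(|\chi|+D_n)^2}\le\frac C{D_n}.
$$

The pointwise conditions in (4.6) now hold on all passages after $\tau_1$. They hold on the excursions as well, since $\rho\asymp1$ there. Finally, by (4.4) and (4.7),

$$
\int_{\tau\ge\tau_1}|\gamma|\frac{r^2}{\rho^2}\,d\tau\le C\Lambda+C\sum_n\frac{D_n-D_{n-1}}{D_n}\le C\Lambda+C\left(1+\log\frac{D_*}{D_1}\right)\le C\Lambda .
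$$

Lemma 4.2 applies, and Proposition 4.1 is proved. ∎

## 5. Entropy analysis – holomorphic reparametrisation

Let $\phi_t$ be the flow of (2.2), extended to complex initial conditions, and let $\mathbb D=\{\zeta\in\mathbb C:|\zeta|<2\}$. An *arc* is a holomorphic map $\sigma:\mathbb D\to\mathbb C^4$ that sends real points to $\Sigma_E$ and satisfies $|\sigma-\sigma(0)|\le1$. We write $\psi$ for real affine maps of $[-1,1]$ onto subintervals of $[-1,1]$. Such maps send $\mathbb D$ into itself.

Cauchy's estimates give two facts. First, the curve $\sigma|_{[-1,1]}$ has length at most $C$. Second, if a holomorphic map has oscillation at most $B$ on $\mathbb D$, and $0<\epsilon\le B$, then $[-1,1]$ can be divided into $CB/\epsilon$ parts such that each reparametrised map has oscillation at most $\epsilon$ on $\mathbb D$. We call this *subdividing*.

**Lemma 5.1.** *Let $F$ be holomorphic on $\mathbb D$ with $|F|\le e^n$, $n\ge1$. The set $\{\zeta\in[-1,1]:|F(\zeta)|\le2\}$ can be covered by $Cn^3$ intervals $\psi([-1,1])$ such that $|F\circ\psi|<5$ on $\mathbb D$.*

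*Proof.* A Taylor polynomial $P$ of order $j$, with $1\le j\le Cn$, approximates $F$ within $1/4$ on $|\zeta|\le3/2$. The set $\{\zeta\in[-1,1]:|P|<5/2\}$ contains the given set and consists of at most $j+1$ intervals.

Rescale one of these intervals to $[-1,1]$. By Bernstein's inequality,

$$
|P|\le\tfrac52\left(1+\tfrac1{2j}\right)^j<4.2
$$

inside the ellipse with foci $\pm1$ and sum of semi-axes $1+1/(2j)$. This ellipse contains the $cj^{-2}$-neighbourhood of the interval. It suffices to divide the interval into $Cj^2$ equal parts. ∎

**Lemma 5.2.** *Let $\delta$ be sufficiently small, let $x_*$ be sufficiently large, and fix $K\ge1$. Let $\sigma$ be an arc and $1/(2E)\le T\le1$. Let $S$ be the set of $\zeta\in[-1,1]$ for which $[0,T]$ is $K$-tame, or is a saddle interval, for the solution starting at $\sigma(\zeta)$. Then $S$ can be covered by $E^C$ intervals $\psi([-1,1])$ such that $\phi_T\circ\sigma\circ\psi$ is an arc.*

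*Proof.* We treat the two kinds of points separately.

*Tame points.* Subdivide so that the oscillation of $\sigma$ is at most $\epsilon=E^{-2K-2}$. Keep the parts that contain a tame point. Let $z(t)$ be the difference between the solution starting at $\sigma(\zeta)$, $\zeta\in\mathbb D$, and the solution starting at that tame point.

The second derivatives of the vector field are $O(\sqrt E)$ in a complex neighbourhood of $\Sigma_E$ of fixed width. Variation of constants gives

$$
|z(t)|\le2\epsilon E^K+E^{K+1}\sup_{[0,t]}|z|^2 .
$$

By continuity, $|z|\le3\epsilon E^K$ on $[0,T]$. So the image of this part under $\phi_T$ is an arc.

*Saddle points.* Subdivide so that the oscillation is at most $\delta/2$, and keep the parts that contain a saddle point. Consider one of them, again denoted by $\sigma$. By (2.3) we may assume that the corresponding real solution has $x=\bar x(t)\ge x_*$. Put $q=s-s_-$, using the nearby copy of $s_-$.

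We prescribe $q(0),x(0),y(0)$ as the corresponding components of $\sigma(\zeta)$, and we prescribe a complex value $q(T)=q_T$ with $|q_T|<20\delta$. Note that $|q(0)|\le2\delta$.

For a continuous complex function $q$ with $\|q\|_\infty\le40\delta$, let $x[q]$ solve $\ddot x+x=X(s_-+q)$ with the prescribed initial values. Then $|x[q]-\bar x|\le C$, and $q\mapsto x[q]$ is Lipschitz with constant $C$. The equation for $s$ becomes

$$
\ddot q-\kappa_-\bar x\,q=\kappa_-\bar x\,\mathcal N[q],\qquad\mathcal N[q]=\frac{X_s-\kappa_-q}{\kappa_-}+\frac{(x[q]-\bar x)X_s-U_s}{\kappa_-\bar x},
$$

where $X_s$ and $U_s$ are evaluated at $s_-+q$. The map $\mathcal N$ is bounded by $C(\delta^2+1/x_*)$ and has Lipschitz constant $C(\delta+1/x_*)$. Here $C$ is independent of $\delta$ and $x_*$.

By the maximum principle, the Dirichlet problem for $\ddot q-\kappa_-\bar xq=\kappa_-\bar xf$ has a unique solution, and

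$$
\|q\|_\infty\le\max\{|q(0)|,|q(T)|\}+\|f\|_\infty .
$$

For small $\delta$ and large $x_*$ we therefore obtain a contraction of the ball $\|q\|_\infty\le40\delta$. Its fixed point depends holomorphically on $(\zeta,q_T)$ and satisfies $|\dot q|\le80\delta/T+\|\ddot q\|_\infty\le CE$.

Let $g(\zeta,q_T)=\dot q(0)$. On the domain containing these solutions the vector field has Lipschitz constant $C\sqrt E$. Gronwall's inequality gives

$$
|q_T-\tilde q_T|\le e^{C\sqrt E}\,|g(\zeta,q_T)-g(\zeta,\tilde q_T)| .
$$

So $g(\zeta,\cdot)$ is univalent on the disc of radius $20\delta$, and $|\partial_{q_T}g|\ge e^{-C\sqrt E}$. Let $p(\zeta)$ be the $p$-component of $\sigma(\zeta)$. The function

$$
F(\zeta)=\frac{p(\zeta)-g(\zeta,0)}{\delta\,\partial_{q_T}g(\zeta,0)}
$$

is holomorphic on $\mathbb D$, and $|F|\le e^E$. Koebe's growth and one-quarter theorems [2] give the following two implications.

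- If $\zeta$ is a saddle point, its solution is the fixed point for some $|q_T|\le\delta$. Thus $p(\zeta)=g(\zeta,q_T)$, and the growth theorem gives $|F(\zeta)|\le(19/20)^{-2}<2$.
- If $|F(\zeta)|<5$, the one-quarter theorem gives $p(\zeta)=g(\zeta,q_T)$ for some $|q_T|<20\delta$. The solution starting at $\sigma(\zeta)$ is then a fixed point. It exists on $[0,T]$, and its oscillation is $O(E)$.

By Lemma 5.1, the saddle points are covered by $CE^3$ intervals for which $\phi_T\circ\sigma\circ\psi$ is holomorphic on $\mathbb D$ with oscillation $O(E)$. One more subdivision turns these maps into arcs. ∎

**The upper bound.** Fix $\delta$ and $x_*$ as in Lemma 5.2, and apply Proposition 4.1. Divide $[0,1]$ into $\lceil E\rceil$ equal steps. Each step is tame by (4.2). Subintervals of tame intervals are tame, and subintervals of saddle intervals are saddle intervals. So we can shrink the intervals of Proposition 4.1 to grid intervals and fill the gaps with single steps.

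After enlarging $K$, every solution has a partition of $[0,1]$ into at most $2n_*$ grid intervals, each $K$-tame or saddle. There are at most $E^C$ such partitions. For each of them we apply Lemma 5.2 at most $2n_*$ times in succession. It follows that, for every arc $\sigma$, the interval $[-1,1]$ is covered by $E^C$ intervals $\psi([-1,1])$ for which $\phi_1\circ\sigma\circ\psi$ is an arc. By iteration,

$$
\operatorname{length}\left(\phi_n\circ\sigma|_{[-1,1]}\right)\le CE^{Cn}. \tag{5.1}
$$

Przytycki's inequality [11] states that a smooth diffeomorphism $f$ of a closed manifold satisfies

$$
h_{\mathrm{top}}(f)\le\limsup_{n\to\infty}\frac1n\log\int\max_j\left\|\wedge^jDf^n\right\|\,d\mathrm{vol}.
$$

Take $f=\phi_1|_{\Sigma_E}$ and the Liouville volume. The Jacobians of $f^n$ are bounded uniformly in $n$. In dimension three,

$$
\|\wedge^2Df^n\|=|\det Df^n|\,\|(Df^n)^{-1}\| .
$$

Invariance of the volume and time reversibility give $\int\|(Df^n)^{-1}\|=\int\|Df^n\|$. So it suffices to estimate the last integral.

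Cover $\Sigma_E$ by finitely many analytic coordinate cubes. Each coordinate segment splits into a bounded number of arcs, the bound depending on $E$. By Fubini's theorem and (5.1),

$$
\int\|Df^n\|\,d\mathrm{vol}\le C_E\,E^{Cn},
$$

with $C_E$ independent of $n$. Hence $h(E)\le C\log E$. This completes the proofs of Theorems 2.2 and 2.1. ∎

## 6. Conclusions

The constrained 2-body problem on an ellipse and a line is non-integrable for all positive masses and all positions of the line, unless the ellipse degenerates to a segment. The obstruction is real and is present on every sufficiently high energy level. In each half-period of the second mass, the first can make any prescribed number of revolutions up to $cE^{1/4}$, in either direction. This freedom already accounts for the order of the entropy, which is $\log E$.

The method has limitations. It says nothing about low energies, in particular about the neighbourhood of the equilibrium where the Birkhoff normal form of [13] applies. The threshold $E_0$ and the constant in the upper bound have not been computed. The existence and value of $\lim h(E)/\log E$ remain open, as does the upper bound for curves on which $X$ has more than two critical points or degenerate ones.
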